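\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Hom}{\mathrm{Hom}}
\numberwithin{equation}{section}

\begin{document}
\title[Deformations of irrational $C_2$-cofinite vertex algebras]
{On the rigidity of irrational $C_2$-cofinite vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

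\begin{abstract}
We study first order deformations of irrational $C_2$-cofinite vertex
operator algebras. We prove that the triplet algebras $\W(p)$,
$p\geq 2$, the even parts of symplectic fermions of every rank, and
all tensor products of these algebras have no nontrivial
deformations. The same holds for the singlet algebras and for all
orbifolds of $\W(p)$ by finite groups. For an arbitrary simple
self-dual $C_2$-cofinite (or quasi-lisse) vertex operator algebra of
CFT type we prove that the central charge is constant in every first
order deformation. Full rigidity in this generality is not obtained.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Vertex operator algebras often come in continuous families. The
universal Virasoro and affine vertex algebras, with the central charge
or the level as parameter, are the standard examples. Rational vertex
operator algebras, by contrast, are expected to be isolated. The
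\emph{deformation rigidity conjecture} (cf.\ \cite{LQ}) makes this
precise. It predicts that every first order deformation of a strongly
rational vertex operator algebra is trivial. Equivalently, Huang's
cohomology group $H^2_{1/2}(V,V)$ vanishes \cite{Hu}.

Linshaw and Qi \cite{LQ} verified this for the simple affine vertex
algebras of positive integral level. They also proved that
$L_{-4/3}(\mathfrak{sl}_2)$ is rigid, although it is neither rational
nor $C_2$-cofinite. Deformations of freely generated vertex algebras
were studied in \cite{KQ}, and related uniqueness results for
quantizations appear in \cite{BN}.

Between the rational and the freely generated algebras lie the
irrational $C_2$-cofinite ones. Their central charges are rational
\cite{Miy}, and in the simple self-dual case their modules form a
non-semisimple modular tensor category \cite{Mc}. It is natural to ask
whether they are rigid too. Two features make the question less
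obvious than in the rational case. There is no semisimplicity to
suggest a vanishing theorem. Moreover, these algebras can have outer
derivations, so that already their first cohomology behaves
differently. As far as we know, the question has not been decided for
any irrational $C_2$-cofinite vertex operator algebra.

In this paper we answer it for the two classical families. These are
Kausch's triplet algebras $\W(p)$ \cite{Ka1}, whose
$C_2$-cofiniteness and irrationality were established in \cite{AM},
and the even parts $SF^+(d)$ of $d$ pairs of symplectic fermions
\cite{Ka2}, \cite{Abe}.

\vskip 2mm
\noindent{\bf Theorem A.} {\em For all $p\geq2$ and $d\geq1$, every
first order deformation of $\W(p)$ and of $SF^+(d)$ is trivial.}
\vskip 2mm

The deformations here are only required to preserve the grading. They
need not preserve a conformal vector or any symmetry. The group
$PSL(2,\C)$ acts on $\W(p)$ by automorphisms \cite{ALM1}, and Theorem
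A is a special case of the following result.

\vskip 2mm
\noindent{\bf Theorem B.} {\em Let $p_1,\dots,p_m\geq2$ and
$d_1,\dots,d_l\geq1$. Let $\Gamma\subset PSL(2,\C)^m$ be a reductive
subgroup that does not project onto any of the $m$ factors. Then every
first order deformation of
$$\bigl(\W(p_1)\otimes\cdots\otimes\W(p_m)\bigr)^\Gamma\otimes
SF^+(d_1)\otimes\cdots\otimes SF^+(d_l)$$
is trivial.}
\vskip 2mm

This covers every finite group $\Gamma$, and hence the $ADE$
subalgebras of \cite{ALM1}, \cite{ALM2}. It also covers the singlet
algebras $\W(p)^{\C^\times}$. Some condition on $\Gamma$ is needed,
because $\W(p)^{PSL(2,\C)}$ is a universal Virasoro algebra, which
does deform.

The proof has three steps. We first lift a family of commuting
Virasoro vectors to the deformation. Next we use the Kac determinant
to show that the Virasoro module structure does not change. What
remains is an equivariant deformation of the coordinate ring of a
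smooth affine homogeneous space, and this is trivial.

We are not able to prove rigidity for all simple self-dual
$C_2$-cofinite vertex operator algebras. In that generality we can
show that the most familiar kind of deformation never occurs.

\vskip 2mm
\noindent{\bf Theorem C.} {\em Let $V$ be a simple self-dual vertex
operator algebra of CFT type that is $C_2$-cofinite or, more
generally, quasi-lisse. Then the central charge is constant in every
first order deformation of $V$ as a vertex operator algebra.}
\vskip 2mm

Rationality of the central charge \cite{AnM}, \cite{DLM}, \cite{Miy}
says nothing about this, since a first order deformation need not
extend to a family. Our argument does use modular invariance, as those
papers do. A variation of the central charge forces a logarithmic
factor in the modular transform of the vacuum character, and an upper
bound on the graded dimension excludes such a factor. We learned of
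bounds of this type from the work of Dong, Gao, Ren and Zhu
\cite{DGRZ}. The version we need is proved in the Appendix.

\section{The vertex algebras and their deformations}

We work over $\C$ and write $Y(a,z)=\sum a_nz^{-n-1}$. The translation
operator is denoted by $\partial$ and the grading operator by $H$. A
vertex operator algebra $V=\bigoplus_{n\geq0}V_n$ is of CFT type if
$V_0=\C\vac$. It is self-dual if it has a nondegenerate invariant
bilinear form, which we normalize by $(\vac,\vac)=1$ (cf.\
\cite{Li1}).

Let $\D=\C[\ep]/(\ep^2)$. A \emph{deformation} of $V$ is a graded
vertex algebra $\tV=\bigoplus\tV_n$ over $\D$, with each $\tV_n$ free,
together with an identification $\tV/\ep\tV=V$. It is \emph{trivial}
if it is isomorphic to $V\otimes\D$ by a graded isomorphism that is
the identity modulo $\ep$. We call $V$ \emph{rigid} if all its
deformations are trivial. Multiplication by $\ep$ identifies $V$ with
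$\ep\tV$, and we use this without comment.

Choose a graded $\D$-linear identification $\tV=V\otimes\D$ that
matches the vacuum vectors. Then $\tY=Y+\ep Y_1$. The possible $Y_1$
form a vector space $\mathcal Z$, and those giving trivial
deformations form a subspace $\mathcal B$. The quotient
$\mathcal Z/\mathcal B$ is $H^2_{1/2}(V,V)$ \cite{Hu}.

\begin{lemma}\label{torus}
Let a connected semisimple group $K$ of adjoint type act algebraically
on $V$ by graded automorphisms, and let $\T$ be a maximal torus. If
every deformation with $\T$-invariant $Y_1$ is trivial, then $V$ is
rigid.
\end{lemma}

\begin{proof}
We regard $Y_1$ as an element of
$\prod_{a,b,c}\Hom(V_a\otimes V_b,V_c)$. The axioms are linear
equations for $Y_1$, each involving finitely many components. Hence
$\mathcal Z=C^*$ for a rational $K$-module $C$.

The space $\mathcal B$ is the image of a $K$-map
$\prod_{a>0}\mathrm{End}(V_a)\to\mathcal Z$, each component of which
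depends on finitely many factors. This map is therefore the transpose
of a $K$-map defined on $C$. If $N$ is the kernel of the latter, then
$\mathcal Z/\mathcal B=N^*$.

Every nonzero rational module for an adjoint group has a nonzero zero
weight space. So if $N\neq0$, there is a $\T$-invariant functional on
$C$ that does not vanish on $N$. It defines a nontrivial deformation
with $\T$-invariant $Y_1$.
\end{proof}

We now describe the algebras of Theorem B. For $r\geq1$ put
$$c(t)=13-6t-\frac6t,\qquad
h_r(t)=\frac{r^2-1}{4}\,t-\frac{r-1}{2}.$$
Let $L(c,h)$ be the irreducible Virasoro module of central charge $c$
and lowest weight $h$. Let $E_r$ be the irreducible $SL(2,\C)$-module
of dimension $r$. We use the following known facts.

\begin{itemize}
\item[(a)] The algebra $\W(p)$ is simple and self-dual of CFT type.
The group $PSL(2,\C)$ acts on it by automorphisms, and
$$\W(p)=\bigoplus_{r\ \mathrm{odd}}E_r\otimes L(c(p),h_r(p))$$
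(see \cite{AM}, \cite{ALM1}).
\item[(b)] The superalgebra $SF(1)$ of one pair of symplectic fermions
equals $\bigoplus_{r\geq1}E_r\otimes L(c(2),h_r(2))$, where the $r$-th
summand has the parity of $r-1$. The even part $SF^+(d)$ of
$SF(1)^{\otimes d}$ is simple and self-dual of CFT type, and
$Sp(2d,\C)/\{\pm1\}$ acts on it (see \cite{Ka2}, \cite{Abe}).
\end{itemize}

Fix
$$W=\W(p_1)\otimes\cdots\otimes\W(p_m)\otimes
SF^+(d_1)\otimes\cdots\otimes SF^+(d_l).$$
Put $d=m+d_1+\cdots+d_l$, and $p_i=2$ for $m<i\leq d$. Then $W$
contains commuting Virasoro vectors $\omega_1,\dots,\omega_d$, with
modes $L^i(n)$, whose sum is the conformal vector. They generate
$$U=L(c(p_1),0)\otimes\cdots\otimes L(c(p_d),0).$$
The group
$$G=PSL(2,\C)^m\times\prod_{j=1}^l SL(2,\C)^{d_j}/\{\pm1\}$$
acts on $W$ and fixes $U$. For $\br=(r_1,\dots,r_d)$ let
$$E_\br=\bigotimes_iE_{r_i},\qquad
L_\br=\bigotimes_iL(c(p_i),h_{r_i}(p_i)).$$
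Let $\mathcal S$ be the set of those $\br$ for which $E_\br$ is a
$G$-module. By (a) and (b),
\begin{equation}\label{decomp}
W=\bigoplus_{\br\in\mathcal S}E_\br\otimes L_\br .
\end{equation}
The sum $r_1+\cdots+r_d$ has constant parity on $\mathcal S$, so
\begin{equation}\label{parity}
\text{no two elements of $\mathcal S$ differ by a unit vector.}
\end{equation}

We also need a quantitative form of Li's nondegeneracy theorem
\cite{Li2}. Its proof is in the Appendix. Subscripts refer to the
total conformal weight.

\begin{proposition}\label{nondeg}
Let $V$ be self-dual of CFT type, and let $n\geq1$.
\begin{itemize}
\item[(i)] The linear map sending $v_1\otimes\cdots\otimes v_n$ to
$Y(v_1,z_1)\cdots Y(v_n,z_n)\vac$ is injective on $V^{\otimes n}$.
\item[(ii)] For every integer $k\geq0$ we have
$\dim(V^{\otimes n})_{\leq k}\leq2\dim V_{\leq nk}$.
\end{itemize}
\end{proposition}

By translation covariance, (i) also holds for the map given by
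$Y(v_1,z_1)\cdots Y(v_{n-1},z_{n-1})v_n$.

\section{Rigidity of the central charge}

In this section we prove Theorem C. For $t>0$ let
$Z_V(t)=\sum_n\dim V_n\,e^{-nt}$.

\begin{corollary}\label{cardy}
Let $V$ be self-dual of CFT type. Suppose that $Z_V(t)$ converges for
all $t>0$ and that $\limsup_{t\to0}t\log Z_V(t)\leq g$. Then
$Z_V(t)\leq e^{g/t}$ for all $t>0$.
\end{corollary}

\begin{proof}
By Proposition \ref{nondeg}(ii),
\begin{align*}
Z_V(t)^n&=(1-e^{-t})\sum_{k}\dim(V^{\otimes n})_{\leq k}\,e^{-kt}\\
&\leq2\sum_j\dim V_j\,e^{-t\lceil j/n\rceil}\leq2Z_V(t/n).
\end{align*}
Take logarithms, divide by $n$, and let $n\to\infty$.
\end{proof}

A deformation \emph{as a vertex operator algebra} is a deformation
$\tV$ together with a Virasoro vector $\tom$ lifting $\omega$, such
that $\tL(-1)=\partial$ and $\tL(0)=H$. Its central charge has the
form $c+\ep\gamma$ with $\gamma\in\C$. We consider the condition
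\begin{equation}\label{fin}
\dim V/\mathrm{span}\{a_0b,\ a_{-2}b: a,b\in V\}<\infty .
\end{equation}
It holds trivially if $V$ is $C_2$-cofinite. It holds for quasi-lisse
$V$ because a Poisson algebra of finite type with finitely many
symplectic leaves has finite-dimensional zeroth Poisson homology
(\cite{ES}; cf.\ \cite{AK}). So Theorem C follows from the next
result.

\begin{theorem}\label{central}
Let $V$ be self-dual of CFT type and satisfy \eqref{fin}. Then
$\gamma=0$ for every deformation of $V$ as a vertex operator algebra.
\end{theorem}

\begin{proof}
Let $q=e^{2\pi i\tau}$, and let $\chi(\tau)=\mathrm{tr}_V\,q^{H-c/24}$.
For $v\in\tV$ consider the $\D$-linear trace
$$S(v)=\mathrm{tr}_{\tV}\,o(v)\,q^{H-(c+\ep\gamma)/24},$$
at first as a formal series. In particular,
\begin{equation}\label{vactrace}
S(\vac)=\chi-\frac{2\pi i\gamma}{24}\,\ep\,\tau\chi .
\end{equation}

We use Zhu's square bracket modes $a[n]$. They define a graded vertex
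algebra isomorphic to $\tV$. Let $G_{2j}$ be the Eisenstein series
with constant term $-B_{2j}/(2j)!$, and put
$\vartheta_k=q\frac d{dq}+kG_2$. For $b$ of square bracket weight $k$,
Zhu's identities (\cite{Zhu}, \cite{DLM}) read
\begin{gather*}
S(a[0]b)=0,\qquad
S(a[-2]b)=-\sum_{j\geq2}(2j-1)G_{2j}\,S(a[2j-2]b),\\
S(L[-2]b)=\vartheta_kS(b)+\sum_{j\geq2}G_{2j}\,S(L[2j-2]b).
\end{gather*}
They are formal consequences of the Jacobi identity and the cyclicity
of the trace, so they hold over $\D$.

Let $\mathcal N_k$ be the span of the series $f\,S(b)$, where
$f\in\C[G_4,G_6]$ and $b\in\tV$ are homogeneous with weights adding up
to $k$. Put $\mathcal N=\bigoplus_k\mathcal N_k$. The quotient in
\eqref{fin}, formed for $\tV$, has at most twice the dimension of the
one for $V$. By the first two identities and induction on the weight,
$\mathcal N$ is a finitely generated $\C[G_4,G_6]$-module. By the
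third, $\vartheta_k$ maps $\mathcal N_k$ into $\mathcal N_{k+2}$.

Since $\C[G_4,G_6]$ is Noetherian, $S(\vac)$ satisfies an equation
\begin{equation}\label{mlde}
\vartheta^nF+\sum_{j<n}f_j\,\vartheta^jF=0,\qquad
\vartheta^j=\vartheta_{2j-2}\cdots\vartheta_2\vartheta_0 ,
\end{equation}
where $f_j$ is a modular form of weight $2(n-j)$ with \emph{complex}
coefficients. This equation has a regular singularity at $q=0$ and no
other singularity in the unit disc. Hence $\chi$ converges on the
upper half plane. The solution space is $SL(2,\mathbb Z)$-invariant,
and every solution is a finite sum of terms $\tau^jq^\lambda f(q)$
with $j\geq0$ and $f$ holomorphic in the unit disc.

Suppose that $\gamma\neq0$. By \eqref{vactrace}, $\tau\chi$ solves
\eqref{mlde}. Hence so does $F(\tau)=\chi(-1/\tau)/\tau$. Let $\mu$ be
the least real part of an exponent of $q$ occurring in $F$. As
$y\to\infty$,
$$F(iy)=y^je^{-2\pi\mu y}\bigl(\varphi(y)+o(1)\bigr),$$
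where $j\geq0$ and $\varphi$ is a nonzero trigonometric polynomial
with real frequencies. Put $t=2\pi/y$ and $g=-4\pi^2\mu$. Since
$\chi(i/y)=e^{ct/24}Z_V(t)$, we obtain
$$Z_V(t)=y^{j+1}e^{g/t}\bigl(|\varphi(y)|+o(1)\bigr).$$
Thus $\limsup_{t\to0}t\log Z_V(t)\leq g$, while $Z_V(t)e^{-g/t}$ is
unbounded. This contradicts Corollary \ref{cardy}.
\end{proof}

\section{Virasoro modules of central charge $c(p)$}

Here we collect what we need about the Virasoro algebra. Fix an integer
$p\geq2$ and write $h_r=h_r(p)$ and $L_r=L(c(p),h_r)$. Let
$\mathfrak n^{+}$ and $\mathfrak n^-$ be spanned by the $L(n)$ with
$n>0$ and $n<0$, respectively.

The Verma module $M(c(t),h_r(t))$ has a singular vector at level $r$.
It is given by an element
$S_r(t)=L(-1)^r+\cdots$ of $\mathcal U(\mathfrak n^-)[t^{\pm1}]$. For
$t=p$ this vector generates the maximal submodule \cite{FF}, so there
is an exact sequence
\begin{equation}\label{res}
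0\to M(c(p),h_r+r)\to M(c(p),h_r)\to L_r\to0 .
\end{equation}
From
$$h_r=\frac{(rp-1)^2-(p-1)^2}{4p},\qquad
h_s+s=\frac{(sp+1)^2-(p-1)^2}{4p}$$
we see that the $h_r$ are distinct and that
\begin{equation}\label{link}
h_r=h_s+s\quad\text{only if $p=2$ and $r=s+1$.}
\end{equation}

We say that a cochain $f$ has weight $\lambda$ if
$f(L(n_1),\dots,L(n_j))$ has weight $\lambda-n_1-\cdots-n_j$.

\begin{lemma}\label{coh}
The groups $H^0(\mathfrak n^+,L_s)$ and $H^1(\mathfrak n^+,L_s)$ are
concentrated in the weights $h_s$ and $h_s+s$, respectively.
\end{lemma}

\begin{proof}
The contravariant form makes them dual, weight by weight, to the
homology groups of $\mathfrak n^-$ with coefficients in $L_s$. These
are computed by the free resolution \eqref{res}.
\end{proof}

Let $\dagger$ be the anti-involution $L(n)\mapsto L(-n)$. Define
$P_r(t,h)$ by
$$S_r(p)^\dagger S_r(t)\,v=P_r(t,h)\,v,$$
where $v$ is the lowest weight vector of $M(c(t),h)$.

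\begin{lemma}\label{kac}
We have $P_r(t,h_r(t))=0$ and
$\frac{\partial P_r}{\partial h}(p,h_r)\neq0$.
\end{lemma}

\begin{proof}
The first claim holds because $S_r(t)v$ is singular when $h=h_r(t)$.
By the Kac determinant formula \cite{KR}, the Gram matrix $B(h)$ of
$M(c(p),h)$ at level $r$ has determinant proportional to
$$\prod_{ab\leq r}\Bigl(h-\frac{(ap-b)^2-(p-1)^2}{4p}\Bigr)^{\pi(r-ab)},$$
where $\pi$ is the partition function. If $ap-b=rp-1$, then $a\geq r$,
so $(a,b)=(r,1)$. If $b-ap=rp-1$, then $b>r$, which is impossible.
Hence $h_r$ is a simple zero.

The kernel of the symmetric matrix $B(h_r)$ is therefore spanned by
$S_r(p)$, and the form $B'(h_r)$ is nonzero on this vector. This is
the second claim.
\end{proof}

The last ingredient is the fusion rules.

\begin{proposition}\label{fusion}
For $\br,\br',\br''\in\mathcal S$, the space of intertwining operators
of $U$-modules of type $\binom{L_{\br''}}{L_\br\ L_{\br'}}$ has
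dimension $\dim\Hom_G(E_\br\otimes E_{\br'},E_{\br''})$.
\end{proposition}

\begin{proof}
For a single Virasoro factor, the fusion product of $L_r$ and $L_{r'}$
is the sum of those $L_{r''}$ with $E_{r''}\subset E_r\otimes E_{r'}$
\cite{MY}. Finite fusion rules are multiplicative under tensor
products of vertex operator algebras \cite{ADL}.
\end{proof}

\section{A deformation viewed as a Virasoro module}

From now on $\Gamma\subset PSL(2,\C)^m\subset G$ is as in Theorem B,
and $V=W^\Gamma$. The invariant form of $W$ is $G$-invariant, so it is
nondegenerate on $V$. We have $V_1=0$ and
$$V=\bigoplus_{\br\in\mathcal S}L_\br\otimes\Omega_\br ,$$
where $\Omega_\br\cong E_\br^\Gamma$ is identified with the space of
lowest weight vectors of the summand. Distinct summands are
orthogonal, and the form is nondegenerate on each $\Omega_\br$.

The adjoint group $K=\prod_jSp(2d_j,\C)/\{\pm1\}$ acts on $V$. Let
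$\T$ be the maximal torus of $K$ formed by the diagonal matrices in
the factors $SL(2,\C)$. By Lemma \ref{torus} it is enough to treat a
deformation $\tV$ on which $\T$ acts. We fix such a $\tV$.

Only modules $L_\br$ with all $r_i$ odd occur in $V^\T$, and
$h_3(p)=2p-1\geq3$. Consequently
\begin{equation}\label{low}
V_2^\T=\bigoplus_i\C\omega_i,\qquad
\text{and $1$ is not an eigenvalue of any $L^i(0)$ on $V^\T$.}
\end{equation}

\begin{lemma}\label{frame}
The $\omega_i$ lift to commuting Virasoro vectors
$\tom_i\in\tV_2^\T$.
\end{lemma}

\begin{proof}
Since $\tV_1=0$, the product $a_1b$ on $\tV_2^\T$ is commutative. The
linearization of the equation $e_1e=2e$ at $\omega_i$ is the operator
$2L^i(0)-2$ on $V_2^\T$, which is invertible. So there is a solution
$e=\tom_i$ lifting $\omega_i$.

We have $e_2e=0$ and $e_3e\in\D\vac$, and skew symmetry gives
$e_0e=\partial e$. Thus $\tom_i$ is a Virasoro vector. Denote its
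modes by $\tL^i(n)$.

Let $j\neq i$. Then $\tL^i(n)\tom_j=0$ for $n=1$ and for $n\geq3$, and
$$\tL^i(2)\tom_j=\ep\alpha\vac,\qquad\tL^i(0)\tom_j=\ep x,\qquad
\tL^i(-1)\tom_j=\ep y$$
for some $\alpha\in\C$, $x=\sum_kx_k\omega_k$ and $y\in V_3^\T$. Apply
the commutators $[\tL^i(0),\tL^i(-1)]$, $[\tL^i(1),\tL^i(-1)]$ and
$[\tL^i(0),\tL^i(2)]$ to $\tom_j$. This gives
$$(L^i(0)-1)y=L^i(-1)x,\qquad L^i(1)y=2x,\qquad
L^i(2)x=2\alpha\vac .$$
By \eqref{low}, the first equation has the unique solution
$y=\frac12x_iL^i(-1)\omega_i$. The second then gives $x=x_i\omega_i$.

The product is commutative, so exchanging $i$ and $j$ shows that
$x\in\C\omega_j$ as well. Hence $x=0$, and then $y=0$ and $\alpha=0$.
\end{proof}

Since $c'(p_i)\neq0$, the central charge of $\tom_i$ can be written as
$c(t_i)$ with $t_i=p_i+\ep\delta_i$ and $\delta_i\in\C$.

Let $\mathfrak n$ be the direct sum of the $d$ copies of
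$\mathfrak n^+$. Put $h_\br=(h_{r_1}(p_1),\dots,h_{r_d}(p_d))$. Let
$\widetilde\Omega_\br$ be the space of vectors killed by
$\mathfrak n$ in the joint generalized eigenspace of the $\tL^i(0)$
with eigenvalue $h_\br$.

\begin{lemma}\label{lift}
For $\br\in\mathcal S$, the $\D$-module $\widetilde\Omega_\br$ is free
with reduction $\Omega_\br$. The operator $\tL^i(0)$ acts on it as the
scalar $h_{r_i}(t_i)$.
\end{lemma}

\begin{proof}
Lift $v\in\Omega_\br$ to a vector $\tilde v$ in the generalized
eigenspace. For $x\in\mathfrak n$ we have $x\tilde v=\ep f(x)$, where
$f:\mathfrak n\to V$ is a cocycle of weight $h_\br$.

By Lemma \ref{coh} and the K\"unneth formula, a weight of
$H^1(\mathfrak n,L_\bs)$ is obtained from $h_\bs$ by adding $s_i$ to
the $i$-th coordinate, for some $i$. By \eqref{link} and
\eqref{parity}, this never equals $h_\br$ for $\bs\in\mathcal S$. So
$f$ is a coboundary, and we can correct $\tilde v$ so that
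$\mathfrak n\tilde v=0$. Thus $\widetilde\Omega_\br\to\Omega_\br$ is
onto. Its kernel is $\ep\Omega_\br$, which proves the first claim.

Fix $i$, and write $r=r_i$ and $p=p_i$. On $\widetilde\Omega_\br$ we
have $\tL^i(0)=h_r(t_i)+\ep N$ with
$N\in\mathrm{End}(\Omega_\br)$. Let $S_r$ act through the $i$-th
Virasoro algebra. Since $S_r(p)v=0$, we have
$S_r(t_i)\tilde v=\ep w$ for some $w\in V$. By Lemma \ref{kac},
$$\ep\,S_r(p)^\dagger w=P_r\bigl(t_i,\tL^i(0)\bigr)\tilde v
=\ep\,\frac{\partial P_r}{\partial h}(p,h_r(p))\,Nv .$$
For $u\in\Omega_\br$ we have $(u,S_r(p)^\dagger w)=(S_r(p)u,w)=0$.
Hence $(u,Nv)=0$ for all $u$, and $N=0$.
\end{proof}

The next lemma is the only place where the hypothesis on the
projections of $\Gamma$ is used.

\begin{lemma}\label{delta}
Let $\tL(n)=\sum_i\tL^i(n)$. Then $\tL(-1)=\partial$, and
$\delta_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Write $\partial-\tL(-1)=\ep\Delta$. The map $\Delta$ is a derivation
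of $V$ that raises weights by one. It kills $\omega$, because
$\tom=\sum\tom_i$ is a Virasoro vector. So $\Delta$ commutes with
$L(0)$, and therefore $\Delta=0$.

It follows that both $X=\tL(0)$ and $X=H$ satisfy
$[X,a_n]=(Xa)_n-(n+1)a_n$. Hence $\tL(0)-H=\ep D$ for a derivation $D$
of $V$. By Lemma \ref{lift}, $D$ acts on $\Omega_\br$ as the scalar
$$f(\br)=\sum_i\delta_i\,\frac{r_i^2-1}{4}.$$
If $\Omega_\br\neq0$, the form is nondegenerate on it, so there are
$a,b\in\Omega_\br$ and $n$ with $a_nb=\vac$. Applying $D$ gives
$2f(\br)=0$.

Fix $i$. We claim that $\Omega_\br\neq0$ for some $\br$ with $r_i>1$
and $r_j=1$ for all $j\neq i$. For $i>m$ take $r_i=3$. For $i\leq m$,
the projection $\Gamma_i$ of $\Gamma$ is a proper reductive subgroup
of $PSL(2,\C)$. Then $PSL(2,\C)/\Gamma_i$ is affine of positive
dimension, so $E_r^{\Gamma_i}\neq0$ for some odd $r>1$. This proves
the claim, and $f(\br)=0$ gives $\delta_i=0$.
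\end{proof}

\begin{proposition}\label{module}
There is a graded $\D$-linear identification $\tV=V\otimes\D$, equal
to the identity modulo $\ep$ and matching the vacuum vectors, under
which $\tY(u,z)=Y(u,z)$ for all $u\in U$. For this identification,
$Y_1$ is an intertwining operator of $U$-modules of type
$\binom{V}{V\ V}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lift} and \ref{delta}, a vector
$\tilde v\in\widetilde\Omega_\br$ is a lowest weight vector with the
undeformed weights and central charges. So $S_{r_i}(p_i)\tilde v$,
formed with the $i$-th Virasoro algebra, is killed by $\mathfrak n$.
It equals $\ep w$ for some $w\in V$.

The weight of $w$ is obtained from $h_\br$ by adding $r_i$ to the
$i$-th coordinate. By \eqref{link} and \eqref{parity}, no nonzero
vector of $V$ of this weight is killed by $\mathfrak n$. Hence $w=0$.
By \eqref{res} we obtain a map of modules for the $d$ Virasoro
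algebras,
$$\bigoplus_\br L_\br\otimes\widetilde\Omega_\br\longrightarrow\tV .$$
It is a graded map of free $\D$-modules, and it is bijective modulo
$\ep$. So it is bijective.

Choose identifications $\widetilde\Omega_\br=\Omega_\br\otimes\D$ that
match the vacuum vectors. Then $\tL^i(n)=L^i(n)$ and
$\tom_i=\omega_i$. Since the $\omega_i$ generate $U$, we get
$\tY(u,z)=Y(u,z)$ for all $u\in U$.

Finally, take the coefficient of $\ep$ in the Jacobi identity for
$u\in U$ and $a,b\in V$. This is the Jacobi identity for an
intertwining operator. The $L(-1)$-derivative property follows from
Lemma \ref{delta}.
\end{proof}

\section{Proof of Theorem B}

Let $A=\C[G/\Gamma]$, with multiplication $\mu_0$. Since $\Gamma$ is
reductive, $A$ is the coordinate ring of a smooth affine variety.
Evaluation at the base point identifies the vertex algebras
$$(W\otimes A)^G=W^\Gamma=V.$$
For $\mu\in\Hom_G(A\otimes A,A)$ put
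$$Y_\mu(w\otimes a,z)(w'\otimes a')=Y(w,z)w'\otimes\mu(a,a').$$
The restriction of $Y_\mu$ to $G$-invariants is an intertwining
operator of $U$-modules of type $\binom{V}{V\ V}$. For $\mu=\mu_0$ it
is the vertex operator of $V$.

We shall use the following consequence of \eqref{decomp} and the
self-duality of the $E_\br$.
\begin{itemize}
\item[$(*)$] If $\{a_k\}$ is a basis of an irreducible $G$-submodule
of $A$, then there are linearly independent vectors $w_k\in W$ such
that $\sum_kw_k\otimes a_k$ is $G$-invariant.
\end{itemize}

\begin{lemma}\label{all}
Every intertwining operator of $U$-modules of type $\binom{V}{V\ V}$
equals $Y_\mu$ for a unique $\mu\in\Hom_G(A\otimes A,A)$.
\end{lemma}

\begin{proof}
Suppose that $Y_\mu=0$. Take invariants $\sum w_k\otimes a_k$ and
$\sum w_l'\otimes a_l'$ as in $(*)$. Proposition \ref{nondeg}(i) for
$W$ gives $\sum_{k,l}w_k\otimes w'_l\otimes\mu(a_k,a_l')=0$. So
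$\mu(a_k,a'_l)=0$ for all $k,l$, and hence $\mu=0$.

Now decompose $A$ and $V$ into isotypic components. The module $E_\br$
occurs in $A$ with the same finite multiplicity as $L_\br$ in $V$. By
Proposition \ref{fusion}, for each triple $(\br,\br',\br'')$ the
injective map $\mu\mapsto Y_\mu$ goes between spaces of the same
finite dimension. For fixed $\br$ and $\br'$, these spaces vanish for
all but finitely many $\br''$. The lemma follows.
\end{proof}

By Proposition \ref{module} and Lemma \ref{all} we have $\tY=Y_\mu$,
where $\mu=\mu_0+\ep\mu_1$ is a $G$-equivariant $\D$-bilinear product
on $\widetilde A=A\otimes\D$.

\begin{lemma}\label{comm}
The product $\mu$ is commutative and associative, with unit $1$.
\end{lemma}

\begin{proof}
Apply the creation property of $\tY$ to an invariant as in $(*)$. This
gives $\mu(a,1)=a$ for all $a$.

Next take three such invariants. Locality in $\tV$ and in $W$ shows
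that, for large $N$,
$$\sum_{k,l,n}(z_1-z_2)^NY(w_k,z_1)Y(w'_l,z_2)w''_n\otimes b_{kln}=0,$$
where
$$b_{kln}=\mu(a_k,\mu(a'_l,a''_n))-\mu(a'_l,\mu(a_k,a''_n)).$$
The factor $(z_1-z_2)^N$ is invertible in $\C((z_1))((z_2))$, so it
can be cancelled. Proposition \ref{nondeg}(i) then gives $b_{kln}=0$.
Thus
$$\mu(a,\mu(a',a''))=\mu(a',\mu(a,a''))$$
for all $a,a',a''$. Taking $a''=1$ gives commutativity, and
associativity follows.
\end{proof}

\noindent{\em Proof of Theorem B.} By Lemma \ref{comm},
$\widetilde A\to A$ is a square-zero extension of commutative
algebras. Since $A$ is smooth, it has an algebra section. The set of
all such sections is a torsor under the derivations of $A$.

Let $P\subset A$ be a finite-dimensional $G$-stable subspace that
generates $A$. Restriction to $P$ identifies the set of sections with
a nonempty $G$-stable affine subspace of the rational $G$-module
$\Hom(P,\widetilde A)$. As $G$ is reductive, this affine subspace
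contains a fixed point. So there is a $G$-equivariant section.

This section extends to a $G$-equivariant isomorphism of $\D$-algebras
$s:(A\otimes\D,\mu_0)\to(\widetilde A,\mu)$, equal to the identity
modulo $\ep$. The restriction of $\mathrm{id}_W\otimes s$ to
$G$-invariants is a graded isomorphism of vertex algebras
$V\otimes\D\to\tV$. Thus $\tV$ is trivial, and $V$ is rigid by Lemma
\ref{torus}. \qed

\vskip 2mm
Theorem A is the case of a single tensor factor with $\Gamma$ trivial.

\begin{corollary}
Let $V$ be as in Theorem B. Then every graded deformation of $V$ over
$\C[[\ep]]$ is trivial.
\end{corollary}

\begin{proof}
Suppose that $\tY\equiv Y$ modulo $\ep^n$. Then the coefficient of
$\ep^n$ in $\tY$ lies in $\mathcal Z=\mathcal B$, so it can be removed
by a substitution $1+\ep^n\phi_n$. The product of these substitutions
converges in each weight space.
\end{proof}

\section{Final remarks and future work}

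We finish with some questions that our methods leave open.

\begin{itemize}
\item[(i)] The main problem is whether every simple self-dual
$C_2$-cofinite vertex operator algebra is rigid. By Theorem C, a
nontrivial deformation as a vertex operator algebra would have to keep
the central charge fixed. The argument of Section 2 uses only the
vacuum character, so it cannot detect such a deformation.

\item[(ii)] Section 5 is not specific to $SL(2,\C)$. It applies to any
connected reductive group $G$ acting on a self-dual algebra $W$ of CFT
type, provided that the analogues of \eqref{decomp} and Proposition
\ref{fusion} hold. To treat the higher rank triplet algebras one would
also need analogues of Lemmas \ref{frame} and \ref{lift} for principal
$\W$-algebras.

\item[(iii)] For symplectic fermions we relied on Lemma \ref{torus} to
lift the Virasoro vectors. This does not apply to orbifolds by general
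finite subgroups of $Sp(2d,\C)$, whose rigidity we have not decided.
\end{itemize}

\section{Appendix}

\subsection{Proof of Proposition \ref{nondeg}}

Let $\langle\,\cdot\,\rangle$ be the projection of $V$ onto $V_0=\C$,
and let $\zeta=e^{2\pi i/n}$. Products of vertex operators will be
evaluated as rational functions. For $\xi=v_1\otimes\cdots\otimes v_n$
define $\Phi_j(\xi)\in V_j$ and $\Psi_j(\xi)\in V_j^*$ by
\begin{align*}
\Phi_j(\xi)&=\text{the weight $j$ component of }
Y(v_1,\zeta)\cdots Y(v_n,\zeta^n)\vac,\\
\Psi_j(\xi)(u)&=\langle Y(v_1,\zeta)\cdots Y(v_n,\zeta^n)u\rangle ,
\end{align*}
and extend linearly. For $\eta=w_1\otimes\cdots\otimes w_n$ put
$$\beta(\eta,\xi)=\prod_{i=1}^n\langle Y(w_i,\zeta^i)v_i\rangle ,$$
and extend bilinearly.

\begin{lemma}\label{beta}
The form $\beta$ is nondegenerate on $(V^{\otimes n})_k$ for every
$k$.
\end{lemma}

\begin{proof}
Since $V$ is self-dual of CFT type, $L(1)V_1=0$. So $V$ has a basis
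consisting of $\vac$ and the vectors $\partial^au$, where $a\geq0$ and
$u$ runs over a homogeneous orthonormal basis of the quasiprimary
vectors of positive weight. For $u$ of weight $h$,
$$\langle Y(\partial^au,z)\partial^bu'\rangle=
\delta_{u,u'}(-1)^{h+a}\,\frac{(2h+a+b-1)!}{(2h-1)!}\,z^{-2h-a-b},$$
and $\vac$ is orthogonal to all these vectors.

Hence the matrix of $\beta$ is block diagonal, with blocks labelled by
tuples $(u_1,\dots,u_n)$. After rescaling rows and columns, a block
has the entries $\prod_i(2h_i+a_i+b_i-1)!$, where the product is over
those $i$ with $u_i\neq\vac$. This is the Gram matrix of distinct
monomials $\prod x_i^{a_i}$ for the measure
$\prod x_i^{2h_i-1}e^{-x_i}dx_i$ on the positive orthant. It is
positive definite.
\end{proof}

Let $0\neq\xi\in(V^{\otimes n})_{\leq k}$. Let $\xi_0$ be its highest
nonzero homogeneous component, of weight $k_0\leq k$. By Lemma
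\ref{beta} there is $\eta$ of weight $k_0$ with
$\beta(\eta,\xi_0)\neq0$. Consider the rational function
$$F(R)=\Bigl\langle\prod_iY(w_i,R\zeta^i)\prod_iY(v_i,\zeta^i)\vac
\Bigr\rangle ,$$
extended bilinearly to $\eta$ and $\xi$.

The finite poles of $F$ lie at $R=0$ and at $R^n=1$. At an $n$-th root
of unity the $2n$ points collide in pairs. Since $V$ has no negative
weights, the operator product expansion shows that the pole there has
order at most $2k_0$. At $R=1$ the coefficient of $(R-1)^{-2k_0}$ is
$\beta(\eta,\xi_0)$. Thus $F\neq0$.

The expansions of $F$ at infinity and at zero are
\begin{align*}
R^{k_0}F(R)&=\sum_{j\geq0}\Psi_j(\eta)\bigl(\Phi_j(\xi)\bigr)R^{-j}
&&(|R|>1),\\
R^{k_0}F(R)&=\sum_{j\geq0}\Psi_j(\xi)\bigl(\Phi_j(\eta)\bigr)R^{j}
&&(0<|R|<1).
\end{align*}
By the first expansion, some $\Phi_j(\xi)$ is nonzero. This proves
(i).

By the second expansion and the bound on the poles,
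$$Q(R)=R^{k_0}(R^n-1)^{2k_0}F(R)$$
is a nonzero polynomial. Suppose that $\Phi_j(\xi)$ and $\Psi_j(\xi)$
vanish for all $j\leq nk$. Then $Q$ is divisible by $R^{nk+1}$, while
$$\deg Q\leq2nk_0-nk-1<nk+1.$$
This is impossible. Hence the linear map
$$(\Phi_j,\Psi_j)_{j\leq nk}:(V^{\otimes n})_{\leq k}\longrightarrow
V_{\leq nk}\oplus V_{\leq nk}^*$$
is injective, which proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{Abe} T. Abe, A $\mathbb Z_2$-orbifold model of the symplectic
fermionic vertex operator superalgebra, {\em Math. Z.} {\bf 255}
(2007), 755--792.

\bibitem{ADL} T. Abe, C. Dong and H. Li, Fusion rules for the vertex
operator algebras $M(1)^+$ and $V_L^+$, {\em Comm. Math. Phys.}
{\bf 253} (2005), 171--219.

\bibitem{ALM1} D. Adamovi\'c, X. Lin and A. Milas, ADE subalgebras of
the triplet vertex algebra $\W(p)$: $A$-series, {\em Commun. Contemp.
Math.} {\bf 15} (2013), 1350028.

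\bibitem{ALM2} D. Adamovi\'c, X. Lin and A. Milas, ADE subalgebras of
the triplet vertex algebra $\W(p)$: $D$-series, {\em Internat. J.
Math.} {\bf 25} (2014), 1450001.

\bibitem{AM} D. Adamovi\'c and A. Milas, On the triplet vertex algebra
$\W(p)$, {\em Adv. Math.} {\bf 217} (2008), 2664--2699.

\bibitem{AnM} G. Anderson and G. Moore, Rationality in conformal field
theory, {\em Comm. Math. Phys.} {\bf 117} (1988), 441--450.

\bibitem{AK} T. Arakawa and K. Kawasetsu, Quasi-lisse vertex algebras
and modular linear differential equations, in {\em Lie groups,
geometry, and representation theory}, Progr. Math. {\bf 326},
Birkh\"auser, 2018, 41--57.

\bibitem{BN} D. Butson and S. Nair, On the deformation theory of
chiral quantizations, arXiv:2606.27341.

\bibitem{DGRZ} C. Dong, X. Gao, L. Ren and Y. Zhu, Zhu's algebra and
$C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.

\bibitem{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace
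functions in orbifold theory and generalized Moonshine, {\em Comm.
Math. Phys.} {\bf 214} (2000), 1--56.

\bibitem{ES} P. Etingof and T. Schedler, Poisson traces and
$D$-modules on Poisson varieties, {\em Geom. Funct. Anal.} {\bf 20}
(2010), 958--987.

\bibitem{FF} B. Feigin and D. Fuchs, Representations of the Virasoro
algebra, in {\em Representation of Lie groups and related topics},
Gordon and Breach, 1990, 465--554.

\bibitem{Hu} Y.-Z. Huang, First and second cohomologies of
grading-restricted vertex algebras, {\em Comm. Math. Phys.} {\bf 327}
(2014), 261--278.

\bibitem{KR} V. Kac and A. Raina, {\em Bombay lectures on highest
weight representations of infinite dimensional Lie algebras}, World
Scientific, 1987.

\bibitem{Ka1} H. G. Kausch, Extended conformal algebras generated by a
multiplet of primary fields, {\em Phys. Lett.} B {\bf 259} (1991),
448--455.

\bibitem{Ka2} H. G. Kausch, Symplectic fermions, {\em Nuclear Phys.} B
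{\bf 583} (2000), 513--541.

\bibitem{KQ} V. Kovalchuk and F. Qi, First-order deformations of
freely generated vertex algebras, preprint, 2024.

\bibitem{Li1} H. Li, Symmetric invariant bilinear forms on vertex
operator algebras, {\em J. Pure Appl. Algebra} {\bf 96} (1994),
279--297.

\bibitem{Li2} H. Li, Simple vertex operator algebras are
nondegenerate, {\em J. Algebra} {\bf 267} (2003), 199--211.

\bibitem{LQ} A. R. Linshaw and F. Qi, Deformation rigidity of some
simple affine VOAs, arXiv:2601.12017.

\bibitem{Mc} R. McRae, Rigidity for pivotal braided r-categories of
moderate growth and applications to vertex operator algebras,
arXiv:2611.17732.

\bibitem{MY} R. McRae and J. Yang, Structure of Virasoro tensor
categories at central charge $13-6p-6p^{-1}$ for integers $p>1$,
arXiv:2011.02170.

\bibitem{Miy} M. Miyamoto, Modular invariance of vertex operator
algebras satisfying $C_2$-cofiniteness, {\em Duke Math. J.} {\bf 122}
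(2004), 51--91.

\bibitem{Zhu} Y. Zhu, Modular invariance of characters of vertex
operator algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}
\end{document}
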